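\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ed}{ed}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{On Recurrent Random Walks in Random Scenery \\ and the Bernoulli Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk on $\Z^d$ moves through an IID scenery, and we record its steps together with the colors it visits. Den Hollander and Steif showed that this process is Bernoulli when the walk is transient. They left open whether it fails to be Bernoulli for every recurrent walk. We settle this question. If the walk is genuinely $d$-dimensional, $d\in\{1,2\}$, and a step $\xi$ satisfies $\E[\log(1+|\xi|)]^a<\infty$ for some $a>2/d$, then recurrence implies that the process is not even loosely Bernoulli. Without a moment condition the answer is negative: there are symmetric recurrent walks, with finite logarithmic moments of all orders $a<2/d$, for which the process is Bernoulli. The first result follows from a criterion valid for stationary steps in any countable group. Its proof treats the record as a text that describes a pool of facts, and it adapts an argument about the excess length of grammar-based codes.
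\end{abstract}

\section{Introduction}

\begin{quotation}
``A drunk man will find his way home, but a drunk bird may get lost forever.''
\begin{flushright}
attributed to S. Kakutani, see \cite{Durrett}
\end{flushright}
\end{quotation}

This paper determines how far the dichotomy between recurrence and transience governs the Bernoulli property of random walk in random scenery. This process is also known as the generalized $T,T^{-1}$ process. Our tools come from information theory.

For an irreducible walk the process has a trivial tail \cite{Meilijson}. Kalikow \cite{Kalikow} proved that for the simple random walk on $\Z$ it is nevertheless not Bernoulli, and not even loosely Bernoulli. His method was extended to asymptotically Brownian cocycles by Rudolph \cite{Rudolph} and to classes of higher rank skew products by Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN}. Austin \cite{Austin} developed it into an isomorphism invariant.

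The closest earlier work is that of den Hollander and Steif \cite{dHS97}, who considered an arbitrary walk on $\Z^d$. They proved that the process is Bernoulli whenever the walk is transient. For recurrent walks they proved that it is not Bernoulli under two further hypotheses: a finite moment of some positive order, and a condition on self-intersections of the path. This covers, for example, the simple random walk on $\Z^2$. Their classification leaves the following question, see also the survey \cite{dHS06}:
\begin{center}
\emph{Is the process non-Bernoulli for every recurrent random walk?}
\end{center}
As far as we know, the question has remained open. We will show that the answer is affirmative under a logarithmic moment condition alone, and negative in general.

Our approach comes from a paper on a different subject. To explain the growth of vocabulary in texts, D\k{e}bowski \cite{Debowski} considered the Santa Fe process $(K_t,Z_{K_t})$, in which independent facts $Z_k$ are quoted repeatedly at random addresses $K_t$. He studied the length $G(n)$ of a code through its \emph{excess} $2G(n)-G(2n)$. He bounded the excess by cutting the encoded text in two, and he related it to $G$ by summing over dyadic scales. Random walk in random scenery is a Santa Fe process whose addresses perform a walk. We apply the same scheme to it, with the code length replaced by the cost of imitating the text. The outcome can be stated informally:
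\begin{itemize}
\item[(R)] If a text keeps returning to its facts, spreads its attention over many of them, and has a current address that is cheap to specify, then it cannot be imitated without knowing the facts.
\end{itemize}
We now introduce the notions needed to make this precise. Logarithms are natural, and $X_{m:n}:=(X_m,\dots,X_n)$.

\medskip
\textbf{The walk and the scenery:} Let $\Gamma$ be a countable group with identity $1$. For $\Gamma=\Z^d$ we use additive notation. Let $\A$ be a set of $s$ colors, $2\le s<\infty$, and let $\pi$ be a strictly positive probability distribution on $\A$. Put $\pi_*:=\max_a\pi(a)<1$. A \emph{scenery} is an IID family $Z=(Z(x))_{x\in\Gamma}$ with marginal $\pi$.

\begin{definition}
Let $(\xi_t)_{t\in\Z}$ be a stationary sequence of steps in $\Gamma$, and let $Z$ be a scenery independent of it. Define positions by $S_0=1$ and $S_t=S_{t-1}\xi_t$ for $t\in\Z$. \emph{Random walk in random scenery} is the stationary process
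\begin{equation}\label{eqX}
X_t:=(\xi_t,Z(S_t)),\qquad t\in\Z .
\end{equation}
The walk is \emph{recurrent} if almost surely $S_t=1$ for some $t\ge1$.
\end{definition}

Three functions correspond to the three premises of (R):
\begin{align}
R(n)&:=\E\card\{S_1,\dots,S_n\},\\
V(n)&:=\sum_{t,u=1}^nP(S_t=S_u)=\E\sum_{x\in\Gamma}\ell_n(x)^2,\\
H(n)&:=H(S_n).
\end{align}
Here $\ell_n(x):=\card\{1\le t\le n:S_t=x\}$, and $H(S_n)$ is the Shannon entropy. Thus $R(n)$ is the size of the vocabulary, $V(n)$ counts repeats, and $H(n)$ is the length of a pointer to the current address. Counting each site at its last visit gives $R(n)=\sum_{j=0}^{n-1}P(S_1\ne1,\dots,S_j\ne1)$. Hence
\begin{equation}\label{eqRange}
\text{the walk is recurrent}\iff R(n)=o(n).
\end{equation}

\medskip
\textbf{Bernoulli and loosely Bernoulli processes:} A stationary process is \emph{Bernoulli} if it is isomorphic to an IID process. The distance $\bar d$ between two stationary processes is the limit, as $n\to\infty$, of the least expected fraction of disagreements in a coupling of their $n$-blocks. We use three theorems of Ornstein \cite{Ornstein}, see also \cite{Shields}:
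\begin{itemize}
\item[(O1)] Every factor of an IID process is Bernoulli.
\item[(O2)] On a fixed finite alphabet, a $\bar d$-limit of Bernoulli processes is Bernoulli.
\item[(O3)] A process generated by an increasing sequence of Bernoulli factors is Bernoulli.
\end{itemize}

For finite words $x,y$, let $\ed(x,y)$ be the least number of insertions and deletions that turn $x$ into $y$. This metric is subadditive under concatenation. For laws $\mu,\nu$ of words of length $l$, let $\bar f(\mu,\nu)$ be the minimum of $\E\ed(x,y)/2l$ over their couplings. The next definition is due to Feldman \cite{Feldman}, see also \cite{ORW}. We state it in an averaged form.

\begin{definition}\label{defLB}
A stationary process $(W_t)$ over a finite alphabet is \emph{loosely Bernoulli} if for every $\varepsilon>0$ there is an $l$ such that, for all $m\ge0$,
\[
\E\bar f\big(\mathrm{Law}(W_{1:l}\mid W_{-m+1:0}),\,\mathrm{Law}(W_{1:l})\big)\le\varepsilon .
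\]
A general stationary process is loosely Bernoulli if all its finite-alphabet factors are.
\end{definition}

Every Bernoulli process is loosely Bernoulli \cite{Feldman,ORW}.

\medskip
Our two main results answer the question above.

\begin{theorem}\label{thmMain}
Let $d\in\{1,2\}$. Suppose that the steps are IID in $\Z^d$, that their support spans $\mathbb{R}^d$, and that
\begin{equation}\label{eqMoment}
\E[\log(1+|\xi_1|)]^a<\infty
\end{equation}
for some $a>2/d$. Then the following are equivalent:
\begin{itemize}
\item[(i)] the walk is transient;
\item[(ii)] process \eqref{eqX} is Bernoulli;
\item[(iii)] process \eqref{eqX} is loosely Bernoulli.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmExample}
For each $d\in\{1,2\}$ there is a symmetric, strictly positive distribution $m$ on $\Z^d$ with the following properties. The walk with IID steps of law $m$ is recurrent, and process \eqref{eqX} is Bernoulli for every choice of $\A$ and $\pi$. Moreover, \eqref{eqMoment} holds for all $0<a<2$ if $d=1$, and for $a=1$ if $d=2$.
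\end{theorem}

A walk whose support spans three or more dimensions is transient \cite{Spitzer}, so the restriction to $d\le2$ loses nothing. In particular, Theorem \ref{thmMain} removes the self-intersection hypothesis of \cite{dHS97}, weakens the moment hypothesis, and strengthens the conclusion. Theorem \ref{thmExample} shows that the exponent $2/d$ cannot be lowered. The only order of logarithmic moment that we leave undecided is $a=2$ for $d=1$.

Theorem \ref{thmMain} follows from a formal version of (R), which does not need independent steps.

\begin{theorem}\label{thmGeneral}
Let the steps form a stationary sequence in a countable group. If the walk is recurrent and
\begin{equation}\label{eqSum}
\sum_{j=1}^\infty 2^{-j}\sqrt{V(2^j)\big(H(2^j)+j\big)}<\infty ,
\end{equation}
then process \eqref{eqX} is not loosely Bernoulli.
\end{theorem}

For the simple random walk on $\Z$ we have $V(n)=O(n^{3/2})$ and $H(n)=O(\log n)$, so we obtain a short proof of Kalikow's theorem. Two further consequences are given at the end of Section \ref{secProof}.

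Several ingredients are borrowed. The plan of showing, scale by scale, that the record cannot be matched with a word independent of the scenery is Kalikow's. The single step of our induction uses a coupling of Marton \cite{Marton}. Recurrent walks with extremely long steps go back to Shepp \cite{Shepp}. The effect of such steps in Theorem \ref{thmExample} resembles the effect of lacunarity on filtrations, see \cite{Vershik,Ceillier}.

The paper is organized as follows. Section \ref{secProof} derives Theorems \ref{thmMain}--\ref{thmGeneral} from intermediate results. Section \ref{secCost} defines the cost of imitation and bounds its excess. Section \ref{secProcesses} shows that loosely Bernoulli processes can be imitated and constructs the walk of Theorem \ref{thmExample}. Appendix \ref{appSum} sums the excesses, and Appendix \ref{appBounds} estimates $V(n)$ and $H(n)$.

\section{The proof of Theorems \ref{thmMain}--\ref{thmGeneral}}
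\label{secProof}

For a finite set $F\subset\Gamma$ containing the identity, let $X^F_t$ be $X_t$ with the step replaced by the identity whenever it lies outside $F$. The process $X^F$ is a finite-alphabet factor of $X$.

We begin with Theorem \ref{thmGeneral}. Put
\begin{equation}\label{eqDelta}
\Delta(n):=\sqrt{8V(n)\big(H(n)+\log 17n\big)} .
\end{equation}
By \eqref{eqSum} we can fix $b=2^i$ so large that
\[
\sum_{j\ge i}2^{-j-1}\Delta(2^j)\le(1-\pi_*)/2 .
\]
Section \ref{secCost} associates with $b$ a cost $G(n)$, defined for multiples $n$ of $b$. By Lemma \ref{lemLoss}(iv) and Definition \ref{defG}, every random word $Y$ independent of $Z$ satisfies
\begin{equation}\label{eqUpper}
G(n)\le3b\,\E\ed(X_{1:n},Y).
\end{equation}
By Theorem \ref{thmExcess},
\[
G(b)\ge(1-\pi_*)b,\qquad 2G(n)-G(2n)\le\Delta(n).
\]
Lemma \ref{lemSum} from Appendix \ref{appSum} now yields
\begin{equation}\label{eqLower}
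G(n)\ge(1-\pi_*)n/2\qquad\text{for } n=2^k\ge b .
\end{equation}

Next we count the facts contained in the text. The steps are independent of $Z$. Given the steps, the record reveals exactly one color for each distinct visited site. Hence, by \eqref{eqRange},
\begin{equation}\label{eqFacts}
I(Z;X^F_{1:n})\le I(Z;X_{1:n})=R(n)\,H(Z(1))=o(n).
\end{equation}
Suppose that $X$ is loosely Bernoulli. Given $\varepsilon>0$, choose $F$ with $P(\xi_1\notin F)\le\varepsilon$. By \eqref{eqFacts} and Theorem \ref{thmImitate}, for all large $n$ there is a word $Y$ independent of $Z$ with $\E\ed(X^F_{1:n},Y)\le\varepsilon n$. Since $\E\ed(X_{1:n},X^F_{1:n})\le2\varepsilon n$, inequality \eqref{eqUpper} gives $G(n)\le9b\varepsilon n$. For small $\varepsilon$ this contradicts \eqref{eqLower}, which proves Theorem \ref{thmGeneral}.

Now consider Theorem \ref{thmMain}. If the walk is recurrent, then Lemma \ref{lemBounds} from Appendix \ref{appBounds} gives
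\[
n^{-2}\,V(n)\big(H(n)+\log n\big)=O\big(n^{1/a-d/2}\log n\big).
\]
The exponent is negative, so \eqref{eqSum} holds. Thus (iii) implies (i). We have already noted that (ii) implies (iii).

That (i) implies (ii) is a result of \cite{dHS97}, and we recall the reason. A transient walk visits each site finitely often in both time directions. Attach IID colors of law $\pi$ to the \emph{times}, and give each visited site the color attached to its first visit. This represents $X$ as a factor of an IID process, so (O1) applies. Theorem \ref{thmMain} is proved.

For Theorem \ref{thmExample}, take the distribution $m$ constructed in Theorem \ref{thmWalk}. It is symmetric, positive and recurrent, and it has the required moments. By Theorems \ref{thmSteer} and \ref{thmWalk}, for each $k\ge s$ there is a factor $X'$ of an IID process, coupled with $X$ at times $t\ge1$, such that
\[
\limsup_{t\to\infty}P(X_t\ne X'_t)\le9/k .
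\]
Consequently $\bar d(X^F,X'^F)\le9/k$ for every $F$. By (O1) and (O2), each $X^F$ is Bernoulli. Letting $F$ increase to $\Z^d$ and applying (O3) proves Theorem \ref{thmExample}.

\medskip\noindent
\emph{Remark 1:} Let the steps be integer-valued, stationary and ergodic with mean zero. Suppose that $P(S_n=0)=O((\log n)^{-3-\varepsilon})$ for some $\varepsilon>0$. The ergodic theorem gives $R(n)=o(n)$, and \eqref{eqGibbs} gives $H(n)=O(\log n)$. Also $V(n)=O(n^2(\log n)^{-3-\varepsilon})$. Hence \eqref{eqSum} holds and $X$ is not loosely Bernoulli.

\medskip\noindent
\emph{Remark 2:} For $\Gamma=\Z^d$, Theorem \ref{thmGeneral} remains true for any stationary ergodic scenery of positive entropy, when $X$ is replaced by the skew product of the steps with the scenery system. Indeed, by Sinai's theorem for $\Z^d$-actions \cite{OW}, such a scenery has a nondegenerate finite-valued IID factor. The skew product therefore has a process \eqref{eqX} as a factor.

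\section{The cost of imitation}
\label{secCost}

Throughout this section $b\ge1$ is fixed. Words are finite strings over $\Gamma\times\A$, so each letter consists of a step and a color. The length of a word $y$ is $|y|$.

\subsection{A loss function that can be cut}

We need a loss that is controlled by the edit distance, reacts mildly to a change of colors, and penalizes a wrong step heavily.

\begin{definition}
Let $|x|=b$. If $|y|=b$ and $y$ has the same sequence of steps as $x$, let $L(x,y)$ be the number of places at which their colors differ. Otherwise let $L(x,y):=b+|y|$. For $x=x^1\cdots x^q$ with $|x^i|=b$, put
\[
L(x,y):=\min_{y=y^1\cdots y^q}\ \sum_{i=1}^qL(x^i,y^i),
\]
where the words $y^i$ may be empty.
\end{definition}

\begin{lemma}\label{lemLoss}
Let $|x|$ and $|x'|$ be positive multiples of $b$. Then:
\begin{itemize}
\item[(i)] $L(xx',y)=\min_{y=y'y''}\,[L(x,y')+L(x',y'')]$;
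\item[(ii)] $L(x,y)\ge|y|-|x|$;
\item[(iii)] changing one color in $x$ changes $L(x,y)$ by at most $1$;
\item[(iv)] $L(x,y)\le3b\ed(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) is immediate from the definition. Claims (ii) and (iii) hold for a single block, and they survive summation and minimization.

For (iv), fix a longest common subsequence of $x$ and $y$. Cut $y$ so that the letters matched with $x^i$ lie in $y^i$. Then $\sum_i\ed(x^i,y^i)\le\ed(x,y)$. If $x^i=y^i$, then $L(x^i,y^i)=0$. Otherwise
\[
L(x^i,y^i)\le b+|y^i|\le2b+\ed(x^i,y^i)\le3b\ed(x^i,y^i).\qedhere
\]
\end{proof}

\subsection{Forgetting a pointer}

Cutting a text requires a pointer, and the pointer may carry information about the scenery. The next theorem removes this information by changing colors. It is a form of Marton's transportation inequality \cite{Marton}, and we include the proof. The weights may depend on the scenery in an arbitrary way, which is essential below.

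\begin{theorem}\label{thmForget}
Let $Z$ be a scenery, $U$ a discrete random variable with $I(Z;U)<\infty$, and $(\ell(x))_{x\in\Gamma}$ nonnegative random weights, all on one probability space. On an extension of this space there is a scenery $Z'$ independent of $U$ such that
\[
\E\sum_x\ell(x)\mathbf 1\{Z'(x)\ne Z(x)\}\le\Big(2\,I(Z;U)\;\E\sum_x\ell(x)^2\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Enumerate $\Gamma$ as $x_1,x_2,\dots$, and write $Z_i=Z(x_i)$. Let $\nu_i$ be the conditional law of $Z_i$ given $(U,Z_{1:i-1})$. Put
\[
\delta_i:=\big(1-\pi(Z_i)/\nu_i(Z_i)\big)_+ .
\]
Using fresh independent randomness for each $i$, set $Z'_i=Z_i$ with probability $1-\delta_i$. Otherwise draw $Z'_i$ from the law proportional to $(\pi-\nu_i)_+$.

Given $(U,Z_{1:i-1},Z'_{1:i-1})$, the variable $Z_i$ still has law $\nu_i$. Therefore $Z'_i$ has conditional law $\min(\pi,\nu_i)+(\pi-\nu_i)_+=\pi$. It follows that $Z'(x_i):=Z'_i$ is a scenery independent of $U$.

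For $u\ge1$ we have
\[
(u-1)^2/u\le2(u\log u-u+1).
\]
Indeed, both sides vanish at $u=1$ together with their first derivatives, and the second derivatives are $2/u^3$ and $2/u$. The right-hand side is nonnegative for all $u\ge0$. Taking $u=\nu_i(a)/\pi(a)$ and averaging with respect to $\pi$, we obtain
\[
\sum_a\nu_i(a)\big(1-\pi(a)/\nu_i(a)\big)_+^2\le2D(\nu_i\|\pi),
\]
where $D$ is the Kullback--Leibler divergence. Since the $Z_i$ are IID, the chain rule gives
\[
\E\sum_i\delta_i^2\le2\sum_iI(Z_i;U\mid Z_{1:i-1})=2I(Z;U).
\]
Given all the original variables, $Z'_i\ne Z_i$ has probability at most $\delta_i$. The expectation in the claim is thus at most $\E\sum_i\ell(x_i)\delta_i$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{A bound for the excess cost}

\begin{definition}\label{defG}
Let $n$ be a positive multiple of $b$. A triple $(Z,\xi_{1:n},Y)$ on a common probability space is \emph{admissible} if
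\begin{itemize}
\item[(a)] $Z$ is a scenery,
\item[(b)] $\xi_{1:n}$ has the law of $n$ consecutive steps of the walk, and
\item[(c)] $Y$ is a random word independent of $Z$.
\end{itemize}
Let $X_{1:n}$ be read from $Z$ and $\xi_{1:n}$ by formula \eqref{eqX}. The \emph{cost of imitation} is
\[
G(n):=\inf\E L(X_{1:n},Y),
\]
where the infimum is over admissible triples.
\end{definition}

The steps in an admissible triple may depend on both $Z$ and $Y$. This freedom makes the class closed under the operation used in the next proof. Taking $Y$ empty shows that $G(n)\le n$.

\begin{theorem}\label{thmExcess}
We have $G(b)\ge(1-\pi_*)b$. For every positive multiple $n$ of $b$,
\begin{equation}\label{eqExcess}
2G(n)-G(2n)\le\Delta(n),
\end{equation}
where $\Delta(n)$ is given by \eqref{eqDelta}.
\end{theorem}

\begin{proof}
Consider an admissible triple of length $b$. If $|Y|\ne b$, the loss is at least $b$. If $Y=(\eta_t,c_t)_{t=1}^b$, then
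\[
L(X_{1:b},Y)\ge\card\{t\le b:Z(\eta_1\cdots\eta_t)\ne c_t\}.
\]
There is equality when the steps agree, and otherwise the loss equals $2b$. Since $Z$ is independent of $Y$, the right-hand side has conditional expectation at least $(1-\pi_*)b$ given $Y$. This proves the first claim.

For the second claim we may assume $H(n)<\infty$. Take an admissible triple of length $2n$ with $\E L(X_{1:2n},Y)\le G(2n)+\varepsilon$, where $0<\varepsilon\le1$. By Lemma \ref{lemLoss}(ii), $\E|Y|\le4n+1$. By Lemma \ref{lemLoss}(i), we can write $Y=Y'Y''$ so that
\begin{equation}\label{eqCut}
L(X_{1:2n},Y)=L(X_{1:n},Y')+L(X_{n+1:2n},Y'').
\end{equation}
Choose the smallest possible $T:=|Y'|$. A nonnegative integer variable with mean $\mu$ has entropy at most $1+\log(1+\mu)$. Hence $H(T)\le1+\log(4n+2)\le\log17n$.

Put $U:=(Y,T,S_n)$. Since $Y$ is independent of $Z$,
\[
I(Z;U)=I(Z;T,S_n\mid Y)\le H(n)+\log17n .
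\]
Apply Theorem \ref{thmForget} with the weights $\ell_{2n}(x)$. Let $X'_{1:2n}$ be the word read from the resulting scenery $Z'$ along the same path. Splitting the visits between the two halves and using stationarity gives $V(2n)\le4V(n)$. Therefore
\begin{equation}\label{eqChanges}
\E\card\{t\le2n:X'_t\ne X_t\}\le\sqrt{2V(2n)I(Z;U)}\le\Delta(n).
\end{equation}

The words $Y'$, $Y''$ and the position $S_n$ are functions of $U$, and $Z'$ is independent of $U$. So the translate $Z''(x):=Z'(S_nx)$ is also a scenery independent of $U$. It follows that both triples
\[
(Z',\xi_{1:n},Y')\qquad\text{and}\qquad(Z'',\xi_{n+1:2n},Y'')
\]
are admissible. The words read from them are $X'_{1:n}$ and $X'_{n+1:2n}$. By Lemma \ref{lemLoss}(iii), \eqref{eqCut} and \eqref{eqChanges},
\[
2G(n)\le\E L(X'_{1:n},Y')+\E L(X'_{n+1:2n},Y'')\le G(2n)+\varepsilon+\Delta(n).
\]
Letting $\varepsilon\to0$ gives \eqref{eqExcess}.
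\end{proof}

\section{Processes that can be imitated}
\label{secProcesses}

We now turn from lower bounds to the construction of couplings. Total variation distance is denoted by $\|\cdot\|$ and normalized to take values in $[0,1]$.

\subsection{Imitation of loosely Bernoulli processes}

The following is a form of the extremality property of Ornstein theory, cf.\ \cite{ORW}.

\begin{theorem}\label{thmImitate}
Let $(W_t)$ be a loosely Bernoulli process over a finite alphabet. Let $U$ be a random element of a standard Borel space with $I(U;W_{1:n})=o(n)$. For every $\varepsilon>0$ and all large $n$ there is, on an extension of the probability space, a word $Y$ independent of $U$ such that $\E\ed(W_{1:n},Y)\le\varepsilon n$.
\end{theorem}

\begin{proof}
Take $l$ from Definition \ref{defLB} with $\varepsilon/4$ in place of $\varepsilon$. Put $q=\lfloor n/l\rfloor$ and $B_i=W_{(i-1)l+1:il}$. Define
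\[
\mu=\mathrm{Law}(B_1),\quad\mu_i=\mathrm{Law}(B_i\mid B_{1:i-1}),\quad\nu_i=\mathrm{Law}(B_i\mid U,B_{1:i-1}).
\]
By the chain rule, $\sum_{i\le q}\E D(\nu_i\|\mu_i)=I(U;B_{1:q})=o(q)$. The inequalities of Pinsker and Jensen give $\sum_{i\le q}\E\|\nu_i-\mu_i\|=o(q)$. Since $\bar f$ is a metric bounded by total variation,
\[
\sum_{i\le q}\E\bar f(\nu_i,\mu)\le\varepsilon q/4+o(q).
\]

Using fresh randomness, draw $Y_i$ from an optimal coupling of $\nu_i$ and $\mu$, conditioned on its first coordinate being $B_i$. Given $(U,B_{1:i-1},Y_{1:i-1})$, the block $B_i$ has law $\nu_i$, so $Y_i$ has law $\mu$. Hence $Y=Y_1\cdots Y_q$ is independent of $U$. Finally,
\[
\E\ed(W_{1:n},Y)\le l+2l\sum_{i\le q}\E\bar f(\nu_i,\mu)\le\varepsilon n/2+o(n).\qedhere
\]
\end{proof}

\subsection{Steering by long jumps}

Proposition (R) needs its third premise. If a single jump can reach exponentially many places, then in a typical scenery it can reach every pattern that the walk might read before the next such jump. We now make this quantitative.

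Let the steps be IID in $\Z^d$ with law
\begin{equation}\label{eqDecomp}
m=pu+(1-p)m',
\end{equation}
where $0<p<1$ and $u$ is uniform on a finite set $Q$. Mark each time independently with probability $p$. Put $\xi_t=J_t$ at marked times and $\xi_t=\xi'_t$ at the other times. Here $J_t$ has law $u$, $\xi'_t$ has law $m'$, and all these variables are independent.

A \emph{segment} runs from a marked time up to, but not including, the next marked time. If $t$ lies in the segment starting at $\sigma$, put
\[
D_t:=S_t-S_\sigma=\sum_{\sigma<v\le t}\xi'_v .
\]
The \emph{shape} of a segment is the set of its values $D_t$. Let $A$ be the shape of the segment containing time $0$.

\begin{theorem}\label{thmSteer}
There is a factor $X'$ of an IID process and a coupling of $(X_t)_{t\ge1}$ with $(X'_t)_{t\ge1}$ such that, for every integer $r\ge1$,
\begin{equation}\label{eqSteer}
\limsup_{t\to\infty}P(X_t\ne X'_t)\le p+P(\card A>r)+r\sqrt{s^r/\card Q}.
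\end{equation}
\end{theorem}

\begin{proof}
Attach an independent scenery to every time. Let the step of $X'_t$ be $0$ if $t$ is marked and $\xi'_t$ otherwise. Let the color of $X'_t$ be read at $D_t$ from the scenery attached to the start of the segment containing $t$. This defines a factor of an IID process.

We first estimate the frequencies of patterns. For a finite nonempty $B\subset\Z^d$, let $\mu_{Z,B}$ be the empirical distribution of the patterns $(Z(y+x))_{x\in B}$ as $y$ ranges over $Q$. Each translate $y+B$ meets at most $(\card B)^2$ translates of $B$. Hence, for $w\in\A^B$, the frequency $\mu_{Z,B}(w)$ has mean $\pi^B(w)$ and variance at most $(\card B)^2\pi^B(w)/\card Q$. Since $\sum_w\sqrt{\pi^B(w)}\le s^{\card B/2}$, we obtain
\begin{equation}\label{eqPatterns}
\E\|\mu_{Z,B}-\pi^B\|\le\card B\,\sqrt{s^{\card B}/\card Q}.
\end{equation}

Let $\sigma_1<\sigma_2<\cdots$ be the positive marked times, and let $A_i$ be the shape of the segment starting at $\sigma_i$. The colors read in this segment are given by the pattern
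\[
C_i:=(Z(S_{\sigma_i}+x))_{x\in A_i}.
\]
Let $\mathcal G$ be generated by all the marks and all the $\xi'_t$. It determines the segments and their shapes. We construct patterns $C'_1,C'_2,\dots$ in succession. Let $\mathcal G_i$ be generated by $\mathcal G$, $Z$, and the variables $J_{\sigma_j},C'_j$ with $j<i$.

Given $\mathcal G_i$, the jump $J_{\sigma_i}$ is uniform on $Q$. So $C_i$ has conditional law $\mu_{Z_i,A_i}$, where $Z_i(x):=Z(S_{\sigma_i-1}+x)$. By a maximal coupling with fresh randomness, choose $C'_i$ to have conditional law $\pi^{A_i}$ given $\mathcal G_i$, with
\[
P(C'_i\ne C_i\mid\mathcal G_i)=\|\mu_{Z_i,A_i}-\pi^{A_i}\|.
\]
Since $Z$ is independent of the marks and of all step variables, $Z_i$ is a scenery independent of $\mathcal G$. Thus \eqref{eqPatterns} bounds $P(C'_i\ne C_i\mid\mathcal G)$ by $r\sqrt{s^r/\card Q}$ on the event $\card A_i\le r$.

Given $\mathcal G$, the patterns $C'_i$ are independent with laws $\pi^{A_i}$. Use them as the colors of the respective segments, and color the segment containing time $0$ from a further independent scenery. Together with the steps specified above, this produces a copy of $(X'_t)_{t\ge1}$.

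It can differ from $X$ at time $t$ only if $t<\sigma_1$, or $t$ is marked, or $C'_i\ne C_i$ for the segment containing $t$. The first event has probability $(1-p)^t$. The shape of the segment containing $t$ has the law of $A$. This gives \eqref{eqSteer}.
\end{proof}

\subsection{An example of a walk}

It remains to find a recurrent walk for which the bound \eqref{eqSteer} can be made arbitrarily small. We use the fact that a symmetric, finitely supported walk on $\Z$ or $\Z^2$ is recurrent \cite{Spitzer}. Its vocabulary $R(n)$ is $o(n)$ by \eqref{eqRange}. On $\Z$ it is $O(\sqrt n)$ by Doob's maximal inequality.

\begin{theorem}\label{thmWalk}
For $d\in\{1,2\}$ there is a symmetric, strictly positive law $m$ on $\Z^d$ such that:
\begin{itemize}
\item[(a)] the walk with step law $m$ is recurrent;
\item[(b)] condition \eqref{eqMoment} holds for all $0<a<2$ if $d=1$, and for $a=1$ if $d=2$;
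\item[(c)] for every $s\ge2$ and $k\ge s$, there are a decomposition \eqref{eqDecomp} and an $r$ for which the right-hand side of \eqref{eqSteer} is at most $9/k$.
\end{itemize}
\end{theorem}

\begin{proof}
We choose weights $w_k>0$ and integers $N_k$ recursively. Let $u_k$ be uniform on $Q_k:=[-N_k,N_k]^d\cap\Z^d$. Let $m_k$ be the probability law proportional to $\sum_{j\le k}w_ju_j$, and let $R_k(n)$ be the vocabulary of the walk with step law $m_k$. Start with $w_0=N_0=n_0=1$.

Let $k\ge1$ and suppose that $m_{k-1}$ is defined. Choose $T_k$ so that the walk with step law $m_{k-1}$ returns to $0$ within $T_k$ steps with probability at least $1-1/k$. As functions of a weight $w_k$ still to be chosen, put
\[
n_k:=\lceil k/w_k\rceil,\qquad r_k:=\lceil kR_{k-1}(n_k)\rceil,\qquad N_k:=(16k)^{r_k}.
\]
As $w_k\to0$ with $k$ fixed, $\log N_k$ is $O(w_k^{-1/2})$ if $d=1$, and $o(w_k^{-1})$ if $d=2$. Put $a_k=2-1/k$ if $d=1$, and $a_k=1$ if $d=2$. We can then take $w_k$ so small that
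\begin{gather}
w_k\le\min\Big\{\frac{w_{k-1}}2,\ \frac1{kT_k},\ \frac1{kn_{k-1}}\Big\},\label{eqW1}\\
w_k\,[\log(1+2N_k)]^{a_k}\le2^{-k}.\label{eqW2}
\end{gather}

Since $1\le\sum_jw_j\le2$, the numbers $p_k:=w_k/\sum_jw_j$ lie in $[w_k/2,w_k]$. Define $m:=\sum_kp_ku_k$. We generate a step by drawing a \emph{type} $k$ with probability $p_k$ and then sampling from $u_k$. The law $m$ is symmetric, and it is strictly positive because $N_k\to\infty$. Claim (b) follows from \eqref{eqW2}.

A step has type at least $k$ with probability at most $2w_k$. Conditionally on having types below $k$, steps are IID with law $m_{k-1}$. By \eqref{eqW1}, the walk therefore returns to $0$ with probability at least $1-1/k-2w_kT_k\ge1-3/k$. Letting $k\to\infty$ proves (a).

For (c), mark the steps of type $k$. Thus $p=p_k$ and $Q=Q_k$, and we take $r=r_k$. Consider the segment containing time $0$.
\begin{itemize}
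\item Its expected length is at most $2/p_k\le4/w_k$. So its length exceeds $n_k$ with probability at most $4/k$.
\item Given the marks, an unmarked step has type above $k$ with probability at most $2w_{k+1}$. So a segment of length at most $n_k$ contains such a step with probability at most $2n_kw_{k+1}\le2/k$.
\item Given the marks and the absence of both exceptions, the unmarked steps of the segment are IID with law $m_{k-1}$. Then $\card A$ has conditional mean at most $R_{k-1}(n_k)$, and it exceeds $r_k$ with conditional probability at most $1/k$.
\end{itemize}
Hence $P(\card A>r_k)\le7/k$. Also $p_k\le2^{-k}\le1/k$. Finally, $r_k\ge k\ge s$ and $\card Q_k\ge N_k$, so
\[
r_k\sqrt{s^{r_k}/\card Q_k}\le r_k4^{-r_k}\le1/k .
\]
Adding the three bounds gives (c).
\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Summation of excesses}
\label{appSum}

This is the identity behind the excess-bounding lemma of \cite{Debowski}. There it is used to bound the excess from below. We use it in the opposite direction.

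\begin{lemma}\label{lemSum}
Suppose that $2G(2^j)-G(2^{j+1})\le\Delta(2^j)$ and $\Delta(2^j)\ge0$ for all $j\ge i$. Then for every $k\ge i$,
\[
\frac{G(2^k)}{2^k}\ge\frac{G(2^i)}{2^i}-\sum_{j=i}^\infty\frac{\Delta(2^j)}{2^{j+1}} .
\]
\end{lemma}

\begin{proof}
The claim follows from the telescoping identity
\[
\frac{G(2^i)}{2^i}-\frac{G(2^k)}{2^k}=\sum_{j=i}^{k-1}\frac{2G(2^j)-G(2^{j+1})}{2^{j+1}} .\qedhere
\]
\end{proof}

\section{Bounds for repeats and pointers}
\label{appBounds}

The estimates below are standard, cf.\ \cite{Spitzer}.

\begin{lemma}\label{lemBounds}
Under the assumptions of Theorem \ref{thmMain}, we have $H(n)=O(n^{1/a})$. If the walk is also recurrent, then $V(n)=O(n^{2-d/2}\log n)$.
\end{lemma}

\begin{proof}
Compare the law of $S_n$ with the law on $\Z^d$ proportional to $(1+|x|)^{-d-1}$. Nonnegativity of the divergence gives
\begin{equation}\label{eqGibbs}
H(n)\le c_d+(d+1)\,\E\log(1+|S_n|)
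\end{equation}
for a constant $c_d$. Put $\lambda_t=\log(1+|\xi_t|)$. Then $\log(1+|S_n|)\le\log n+\max_{t\le n}\lambda_t$. Since $a>1$, we have $\E\max_{t\le n}\lambda_t\le(n\,\E\lambda_1^a)^{1/a}$. This proves the first claim.

Now let the walk be recurrent. Its steps do not lie in a hyperplane through the origin, by assumption. They do not lie in any other affine hyperplane either, since the walk would then never return. So the support contains points $x_0,\dots,x_d$ for which the vectors $v_i=x_i-x_0$, $1\le i\le d$, are linearly independent.

Let $\varphi$ be the characteristic function of a step. For some $c>0$,
\[
|\varphi(\theta)|^2=\E\cos\big(\theta\cdot(\xi_1-\xi_2)\big)\le\exp\Big(-2c\sum_{i=1}^d\big(1-\cos(\theta\cdot v_i)\big)\Big).
\]
The map $\theta\mapsto(\theta\cdot v_i)_{i\le d}$ is a surjective endomorphism of the torus, so it preserves the normalized Haar measure $d\theta$. Denoting the circle by $\mathbb T$, we get by Fourier inversion
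\[
P(S_t=0)\le\int_{\mathbb T^d}|\varphi(\theta)|^t\,d\theta\le\Big(\int_{\mathbb T}e^{-ct(1-\cos\theta)}\,d\theta\Big)^d=O(t^{-d/2}).
\]
The second claim follows from $V(n)\le2n\sum_{t=0}^{n-1}P(S_t=0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin, Scenery entropy as an invariant of RWRS processes, arXiv:1405.1468.

\bibitem{Ceillier} G. Ceillier, The filtration of the split-words process, \emph{Probab. Theory Related Fields} 153 (2012), 269--292.

\bibitem{Debowski} {\L}. D\k{e}bowski, On the vocabulary of grammar-based codes and the logical consistency of texts, \emph{IEEE Trans. Inform. Theory} 57 (2011), 4589--4599.

\bibitem{DDKN} D. Dolgopyat, C. Dong, A. Kanigowski and P. N\'andori, Flexibility of statistical properties for smooth systems satisfying the central limit theorem, \emph{Invent. Math.} 230 (2022), 31--120.

\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 4th ed., Cambridge University Press, 2010.

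\bibitem{Feldman} J. Feldman, New $K$-automorphisms and a problem of Kakutani, \emph{Israel J. Math.} 24 (1976), 16--38.

\bibitem{dHS97} F. den Hollander and J. E. Steif, Mixing properties of the generalized $T,T^{-1}$-process, \emph{J. Anal. Math.} 72 (1997), 165--202.

\bibitem{dHS06} F. den Hollander and J. E. Steif, Random walk in random scenery: a survey of some recent results, in \emph{Dynamics \& Stochastics}, IMS Lecture Notes Monogr. Ser. 48, 2006, 53--65.

\bibitem{Kalikow} S. A. Kalikow, $T,T^{-1}$ transformation is not loosely Bernoulli, \emph{Ann. of Math.} 115 (1982), 393--409.

\bibitem{Marton} K. Marton, A measure concentration inequality for contracting Markov chains, \emph{Geom. Funct. Anal.} 6 (1996), 556--571.

\bibitem{Meilijson} I. Meilijson, Mixing properties of a class of skew-products, \emph{Israel J. Math.} 19 (1974), 266--270.

\bibitem{Ornstein} D. S. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.

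\bibitem{ORW} D. S. Ornstein, D. J. Rudolph and B. Weiss, Equivalence of measure preserving transformations, \emph{Mem. Amer. Math. Soc.} 37 (1982), no. 262.

\bibitem{OW} D. S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Anal. Math.} 48 (1987), 1--141.

\bibitem{Rudolph} D. J. Rudolph, Asymptotically Brownian skew products give non-loosely Bernoulli $K$-automorphisms, \emph{Invent. Math.} 91 (1988), 105--128.

\bibitem{Shepp} L. A. Shepp, Recurrent random walks with arbitrarily large steps, \emph{Bull. Amer. Math. Soc.} 70 (1964), 540--542.

\bibitem{Shields} P. C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, American Mathematical Society, 1996.

\bibitem{Spitzer} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{Vershik} A. M. Vershik, The theory of decreasing sequences of measurable partitions, \emph{St. Petersburg Math. J.} 6 (1995), 705--761.

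\end{thebibliography}

\end{document}
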